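\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\cP}{\mathcal P}

\title{Hamilton $\ell$-Cycles in the Semi-random Hypergraph Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the semi-random hypergraph process, a player builds an $s$-uniform hypergraph on $n$ vertices. Each round offers her $r$ random vertices, and she completes them to an edge with $z=s-r$ vertices of her choice. For $r\le 2$, a linear number of rounds is known to suffice for a loose Hamilton cycle.

We study Hamilton cycles whose consecutive edges share $\ell\ge2$ vertices. We show that the number of rounds needed is of order exactly $n^{\ell-z}\ln n$ whenever $\ell\ge 2z+2$. It is $n^{\ell-z+o(1)}$ when $\ell=2z+1$, and it exceeds $n^{\ell-z}$ by a power of $n$ when $\ell\le 2z$. In particular, no strategy builds a tight Hamilton cycle in linear time if $r\ge2$. For $r=2$ and $s=3$, we also show that the threshold for an almost spanning tight cycle is $n^{5/4}$.
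\end{abstract}

\section{Introduction}

We consider the \textbf{semi-random hypergraph process} of Behague, Marbach, Pra{\l}at and Ruci\'nski~\cite{BMPR}. Fix integers $1\le r<s$, put $z=s-r$, and let $H_0$ be the hypergraph on $[n]$ with no edges. In round $t$, a uniformly random $r$-subset of $[n]$, independent of the past, is \textbf{offered} to the player. She \textbf{chooses} $z$ further vertices, and the resulting $s$-set is added to $H_{t-1}$ to give $H_t$. A \textbf{strategy} is a possibly randomized rule for making these choices from the history and the current offer. The player \textbf{ignores} an offer if she completes it arbitrarily and never uses the edge. The case $r=1$, $s=2$ is the graph process of~\cite{process}.

Let $1\le \ell<s$ and $q=s-\ell$. An \textbf{$\ell$-path} with $L$ edges consists of distinct vertices $v_1,\ldots,v_{Lq+\ell}$ and the edges $\{v_{iq+1},\ldots,v_{iq+s}\}$, $0\le i<L$. A \textbf{Hamilton $\ell$-cycle} is defined in the same way from a cyclic ordering of $[n]$. It has $n/q$ edges, and we assume that $q$ divides $n$ whenever we speak of one. Paths and cycles are \textbf{loose} if $\ell=1$ and \textbf{tight} if $\ell=s-1$. Let $\tau_\ell(n)$ be the least $t$ such that, for some strategy, $H_t$ has a Hamilton $\ell$-cycle with probability at least $1/2$.

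\medskip

For graphs, Gao, Kami\'nski, MacRury and Pra{\l}at~\cite{GKMP} gave a strategy that covers the vertices by $o(n)$ paths and cycles and then merges these cheaply. The number of rounds needed was later shown to lie between $1.26575n$ and $1.81701n$~\cite{FGMPS}. For hypergraphs, subgraphs of fixed size are studied in~\cite{BMPR,BPR}. The work closest to ours is that of Molloy, Pra{\l}at and Sorkin~\cite{MPS}, who build perfect matchings and loose Hamilton cycles in $O(n)$ rounds when $r\le2$. Their results leave open all overlaps $\ell\ge2$, and in particular the question whether tight Hamilton cycles can also be built in linear time.

For $r,\ell\ge2$, we know of no earlier bounds beyond the following two. A random $s$-uniform hypergraph acquires a Hamilton $\ell$-cycle at $\Theta(n^\ell)$ edges~\cite{DF,NS}, so playing at random gives $\tau_\ell(n)=O(n^\ell)$. On the other hand, each of the $n/q$ edges of the cycle contains its own offer, so the first moment method gives $\tau_\ell(n)=\Omega(n+n^{\ell-z})$. If $\ell-z\ge2$, a player who sees all offers in advance attains this lower bound. Indeed, $O(n^{\ell-z})$ offers contain an $r$-uniform Hamilton $(\ell-z)$-cycle, and she can extend each of its edges by the next $z$ vertices.

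\medskip

We determine when the exponent $\ell-z$ can be attained without such foresight, and we show that a logarithmic factor is always lost. An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability is $1-o(1)$. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the proofs of the next two theorems.

\begin{thm}\label{thm:upper}
Let $\ell\ge2$ and $\eps>0$. There is a strategy that a.a.s.\ builds a Hamilton $\ell$-cycle in
\[
O\big(n^{\ell-z}\ln n+n^{(\ell+1)/2+\eps}\big)
\]
rounds.
\end{thm}

\begin{thm}\label{thm:lower}
Let $w=\lceil \ell/q\rceil$. There is a constant $c>0$ such that the following hold for every strategy.
\begin{enumerate}
\item[(a)] If $\ell>z$ and $t\le c\,n^{\ell-z}\ln n$, then a.a.s.\ $H_t$ has no $\ell$-path with $\lceil(\ell+1)\log_2 n\rceil$ edges.
\item[(b)] If $\ell\le 2z$ and $t=o(n^{\ell-z+\delta})$, where $\delta=(2z+1-\ell)/(3w+1)$, then a.a.s.\ $H_t$ has no Hamilton $\ell$-cycle.
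\end{enumerate}
\end{thm}

Since $(\ell+1)/2\le \ell-z$ exactly when $\ell\ge 2z+1$, we obtain our main conclusion.

\begin{cor}\label{cor:main}
We have
\[
\tau_\ell(n)=\begin{cases}
\Theta(n^{\ell-z}\ln n)&\text{if $\ell\ge 2z+2$},\\
n^{\ell-z+o(1)}&\text{if $\ell=2z+1$},
\end{cases}
\]
whereas $\tau_\ell(n)\ge n^{\ell-z+\Omega(1)}$ if $\ell\le 2z$.
\end{cor}

For example, if the player chooses one vertex per round, as in the graph process, then $\tau_\ell(n)=\Theta(n^{\ell-1}\ln n)$ for all $s>\ell\ge4$. Tight Hamilton cycles need $\Omega(n^{r-1}\ln n)$ rounds for all $s>r\ge2$, and this is the right order when $s\le 2r-3$.

We do not determine the exponent of $\tau_\ell(n)$ when $2\le\ell\le2z$. In the smallest such case, which is the main model of~\cite{MPS}, we find it for almost spanning cycles. The proof is in Section~\ref{sec:three}.

\begin{thm}\label{thm:three}
Let $r=2$ and $s=3$.
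\begin{enumerate}
\item[(a)] For every $\eps>0$, there is a strategy that a.a.s.\ builds a tight cycle on at least $(1-\eps)n$ vertices in $O(n^{5/4})$ rounds.
\item[(b)] If $t=o(n^{5/4})$, then for every strategy a.a.s.\ the longest tight path in $H_t$ has $o(n)$ vertices.
\end{enumerate}
\end{thm}

Asymptotic notation refers to $n\to\infty$, and implicit constants may depend on $r,s,\ell$ and $\eps$. We write $\e$ for the base of the natural logarithm and $(n)_u=n(n-1)\cdots(n-u+1)$. Throughout,
\[
a=\ell-z=r-q.
\]

\section{Upper Bound}\label{sec:upper}

Our strategy shares a feature with the strategy of~\cite{GKMP}: it is enough to have $o(n)$ paths, provided that a path has so many possible ends that random edges are likely to be useful. There, the ends come from P\'osa rotations. We have no rotations, so we multiply the ends by letting each path branch, much as in the connecting procedure of~\cite{ABKP}. Branches use up vertices, so we cannot cover the vertex set first and join the paths afterwards. Instead, the player grows many trees of paths, and only at the very end selects $o(n)$ paths that fit together.

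An informal count explains the bound. A given end can be extended once in about $n^a$ rounds, and up to about $n^a$ ends can be served in parallel. After $O(\ln n)$ generations, the trees have a little more than $n^{(\ell+1)/2}$ ends. Then more than $n$ pairs of ends are the same $\ell$-tuple, and these coincidences serve as the joints of the cycle.

The strategy is defined in Subsection~\ref{sec:strategy}. In Subsection~\ref{sec:overview} we reduce Theorem~\ref{thm:upper} to three lemmas, which are proved in the remaining subsections.

\subsection{Our Strategy}\label{sec:strategy}

We may assume that $\eps<1$. Put $\eta=\eps/(4\ell+4)$, $R=\lceil2/\eta\rceil$, and
\begin{gather*}
D=\left\lceil\frac{\eta\ln n}{\ln(2R\e^q)}\right\rceil,\qquad
k=\left\lfloor\frac{n}{2qD}\right\rfloor,\qquad
B=2\e^q\left(\frac{2n^\ell}{k}\right)^{1/(2D-2\ell)},\\
M=n^{(\ell+1)/2+2\eta},\qquad
\Lambda=\left\lceil 2(\ell+1)/\eta+2Mn^{2\eta\ell-a}\right\rceil.
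\end{gather*}
Note that $D=\Theta(\ln n)$ and $2\e^q\le B=O(1)$.

A \textbf{root} is a sequence of $\ell$ distinct vertices; it has depth $0$. For $1\le g\le D+1$, a \textbf{branch} of depth $g$ is a sequence of $\ell+gq$ distinct vertices together with a sign, $+$ or $-$. Roots and branches are called \textbf{nodes}. The \textbf{parent} of a branch of depth at least $2$ is obtained by deleting its last $q$ vertices. The parent of a branch of depth $1$ is the root formed by its first $\ell$ vertices, taken in reverse order if the sign is $-$. The \textbf{edge} of a branch is the set of its last $s$ vertices, and its \textbf{address} is the sequence of its last $r$ vertices. For a node $\sigma$, let
\[
p(\sigma)=\begin{cases}k\e^\ell n^{\eta-\ell}&\text{if $\sigma$ is a root},\\ Bn^{-q}&\text{if $\sigma$ is a branch}.\end{cases}
\]
Both values are $o(1)$, since $\ell\ge2$. For a set $S$ of nodes, let $p(S)=\prod_{\sigma\in S}p(\sigma)$.

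Before the game, the player \textbf{accepts} each root $\sigma$ independently with probability $Rp(\sigma)$. She then plays phases $g=1,\ldots,D+1$. The \textbf{candidates} of phase $g$ are the branches of depth $g$ whose parents have been accepted. If more than $\Lambda$ candidates share an address, she gives up. Otherwise she assigns labels from $[\Lambda]$ to the candidates, so that candidates with the same address get different labels.

The number of rounds in the phase is a Poisson random variable with mean $-\Lambda (n)_r\ln(1-RBn^{-q})$. In each round, the player orders the offered set uniformly at random and draws a uniformly random label. If some candidate has this address and this label, she accepts it and creates its edge. Otherwise she ignores the offer.

By the splitting property of the Poisson distribution, each candidate is accepted independently with probability $RBn^{-q}$. The total number of rounds is a.a.s.
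\begin{equation}\label{eq:time}
O(D\Lambda n^{a})=O\big((n^a+n^{(\ell+1)/2+\eps/2})\ln n\big).
\end{equation}

\subsection{Overview of the Proof}\label{sec:overview}

Let $W$ contain each node $\sigma$ independently with probability $Rp(\sigma)$. A node is \textbf{reachable} if it and all its ancestors belong to $W$. We can couple the game with $W$ so that, until the player gives up, the accepted nodes of each depth are exactly the reachable ones. The first lemma says that she is unlikely to give up.

\begin{lemma}\label{lem:load}
A.a.s., for every $g$, no address is shared by more than $\Lambda$ branches of depth $g$ with reachable parents.
\end{lemma}

Next we describe the sets of nodes that we hope to find. Fix integers $0=i_0<i_1<\cdots<i_{2k}=n/q$ whose consecutive differences are all $D$ or $D+1$. This is possible because $0\le n/q-2kD<2D\le2k$. Put $i_{-1}=i_{2k-1}-n/q$. Every bijection $\phi:\mathbb Z_n\to[n]$ defines a set of nodes $X(\phi)$, which we call a \textbf{plan}. For each $0\le j<k$, writing $i=i_{2j}$, the plan contains
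\begin{itemize}
\item the root $(\phi(iq+1),\ldots,\phi(iq+\ell))$;
\item the branches $(\phi(iq+1),\phi(iq+2),\ldots,\phi(iq+\ell+gq))$ with sign $+$, for $1\le g\le i_{2j+1}-i$;
\item the branches $(\phi(iq+\ell),\phi(iq+\ell-1),\ldots,\phi(iq+1-gq))$ with sign $-$, for $1\le g\le i-i_{2j-1}$.
\end{itemize}
The edges of these branches are exactly the edges of the Hamilton $\ell$-cycle given by $\phi$.

A set of nodes is \textbf{closed} if it contains the parent of each of its branches. Plans are closed, and so are intersections of closed sets. A nonempty closed set contains a root, and the second lemma gains a power of $n$ from each root.

\begin{lemma}\label{lem:spread}
Let $\phi$ be uniformly random. If $S$ is a closed set with $b\ge1$ roots and $h$ branches, then
\[
\pr(S\subseteq X(\phi))\le n^{-\eta b}\,2^{-h}\,p(S).
\]
\end{lemma}

From this we deduce the last ingredient.

\begin{lemma}\label{lem:plan}
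A.a.s.\ $W$ contains a plan.
\end{lemma}

All nodes of a plan contained in $W$ are reachable. By Lemmas~\ref{lem:load} and~\ref{lem:plan}, the player therefore a.a.s.\ creates every edge of some Hamilton $\ell$-cycle. Together with~\eqref{eq:time}, this proves Theorem~\ref{thm:upper}.

\subsection{Proof of Lemma~\ref{lem:load}}

By the choice of $B$ and $D$, the expected number of reachable nodes is
\[
O\big(kn^\eta(RB)^{D+1}\big)=O\big(kn^\eta(2R\e^q)^D(n^\ell/k)^{1/2}\big)=O\big(k^{1/2}n^{\ell/2+2\eta}\big)=o(M).
\]
Hence a.a.s.\ there are at most $M$ of them.

Fix a sign and consider only branches of that sign. If the sign is $-$, read all roots backwards. For $1\le j\le\ell$, let
\[
x_j=\max\big\{(\ell+1)/\eta,\ Mn^{-(1-2\eta)j}\big\}.
\]
We claim that a.a.s., for all $g$ and $j$, at most $x_j$ reachable nodes of depth $g$ end with any given sequence of $j$ vertices.

Expose $W$ one depth at a time, and stop if the claim fails or more than $M$ reachable nodes have appeared. Given the smaller depths, the number of nodes in question is binomial. Its mean $\mu$ satisfies
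\[
\mu\le\begin{cases}
Mn^{-j}&\text{if $g=0$},\\
Mn^{q-j}\cdot RBn^{-q}&\text{if $g\ge1$ and $j\le q$},\\
x_{j-q}\cdot RBn^{-q}&\text{if $g\ge1$ and $j>q$}.
\end{cases}
\]
As $x_{j-q}\le n^{(1-2\eta)q}x_j$, in each case $\mu=O(n^{-2\eta}x_j)$. The probability that the number exceeds $x_j$ is thus at most $(\e\mu/x_j)^{x_j}\le n^{-\eta x_j}\le n^{-\ell-1}$. A union bound over the $O(n^\ell\ln n)$ choices of a depth and a sequence proves the claim.

If $a\ge1$, then a branch is determined by its sign, its address and its parent, and the address prescribes the last $a$ vertices of the parent. So at most $2x_a\le\Lambda$ of the branches in the lemma share an address. If $a\le0$, then at most $2Mn^{q-r}\le\Lambda$ of them do. \qed

\subsection{Proof of Lemma~\ref{lem:spread}}

We may assume that $S\subseteq X(\phi_0)$ for some $\phi_0$. Each root of $S$, together with its descendants in $S$, spans a sequence of vertices that are consecutive under $\phi_0$. Call it a \textbf{segment}. The lengths of the $b$ segments add up to $b\ell+hq$.

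Two segments can meet only if their roots are cyclically consecutive in $X(\phi_0)$. In that case they meet within the $\ell$ positions $iq+1,\ldots,iq+\ell$, where $i=i_{2j+1}$ is the index between the two roots. To reach these positions, each of the two segments needs at least $D-\ell$ branches on that side. So if $m$ pairs of segments meet and $S$ involves $u$ vertices, then
\[
u\ge b\ell+hq-m\ell\qquad\text{and}\qquad h\ge m(2D-2\ell).
\]

The segments form $b-m$ connected chains, unless $b=m=k$, when they form a single ring. Suppose that $S\subseteq X(\phi)$. There are at most $k$ possible locations for one root of a chain or ring, and this location determines the positions of all its vertices. Since $k\le2^k$, in both cases there are at most $2^mk^{b-m}$ possibilities for the positions of the $u$ vertices. Each has probability $1/(n)_u\le(\e/n)^u$. It follows that
\[
\frac{\pr(S\subseteq X(\phi))}{p(S)}
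\le\frac{2^mk^{b-m}(\e/n)^{b\ell+hq-m\ell}}{(k\e^\ell n^{\eta-\ell})^b(Bn^{-q})^h}
\le n^{-\eta b}\left(\frac{\e^q}{B}\right)^h\left(\frac{2n^\ell}{k}\right)^m.
\]
The last factor equals $(B/(2\e^q))^{m(2D-2\ell)}$, which is at most $(B/(2\e^q))^h$. \qed

\subsection{Proof of Lemma~\ref{lem:plan}}

We use the fragmentation method of~\cite{ALWZ,FKNP}, in the planted form of~\cite{MNSZ}. As in~\cite{KNP,Spiro}, a strong bound on intersections allows us to stop after a bounded number of steps.

Let $W_1,\ldots,W_R$ be independent sets, each containing every node $\sigma$ independently with probability $p(\sigma)$. We may assume that their union lies in $W$. Let $\phi$ be uniformly random and independent of these sets, and put $f_i=kn^{-\eta i/2}$. We define random sets $X(\phi)=F_0\supseteq F_1\supseteq\cdots\supseteq F_R$, where $F_i$ is a function of $\phi,W_1,\ldots,W_i$. The construction may fail at some step, and then the remaining sets are undefined. Whenever $F_i$ is defined, it will have the following property:
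\begin{equation}\label{eq:fragment}
\text{$F_i$ is closed, has at most $f_i$ roots, and $W_1\cup\cdots\cup W_i\cup F_i$ contains a plan.}
\end{equation}
This holds for $i=0$. Since $f_R<1$, the set $F_R$ is empty if it is defined. It is therefore enough to show that each step fails with probability $o(1)$.

Condition on $W_1,\ldots,W_{i-1}$, and let $\nu(F)$ be the probability that $F_{i-1}$ is defined and equals $F$. Call $F'$ \textbf{close} to $F$ if $F\cap F'$ has more than $f_i$ roots. Suppose that some $F'\subseteq W_i\cup F_{i-1}$ with $\nu(F')>0$ is not close to $F_{i-1}$. Then take the first such $F'$ in a fixed order, and put $F_i=F_{i-1}\cap F'$. Property~\eqref{eq:fragment} holds because $F'\subseteq W_i\cup F_i$ and $W_1\cup\cdots\cup W_{i-1}\cup F'$ contains a plan. If there is no such $F'$, the step fails.

For a set $Y$ of nodes, let $Z(Y)=\sum_{F'\subseteq Y}\nu(F')/p(F')$. If $F\subseteq Y$, then $\pr(W_i\cup F=Y)=\pr(W_i=Y)/p(F)$. Hence, for every $\xi>0$,
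\begin{equation}\label{eq:planted}
\sum_F\nu(F)\,\pr\big(Z(W_i\cup F)\le\xi\big)=\sum_{Y:\,Z(Y)\le\xi}\pr(W_i=Y)Z(Y)\le\xi.
\end{equation}

Now fix $F$ with $\nu(F)>0$, and let $Z_F$ be the contribution to $Z(W_i\cup F)$ of the sets $F'$ that are close to $F$. Since $F_{i-1}\subseteq X(\phi)$, and $\phi$ is still uniform after our conditioning,
\[
\ex Z_F=\sum_{F'\text{ close to }F}\frac{\nu(F')}{p(F\cap F')}\le\sum_S\frac{\pr(S\subseteq X(\phi))}{p(S)},
\]
where $S$ ranges over the closed subsets of $F$ with more than $f_i$ roots. Such a set is specified by its roots and, for each root, by the largest depth reached with each sign. As $(\sum_{g\ge0}2^{-g})^2=4$, Lemma~\ref{lem:spread} gives
\[
\ex Z_F\le\sum_{b>f_i}\binom{\lfloor f_{i-1}\rfloor}{b}(4n^{-\eta})^b\le\sum_{b\ge1}(4\e n^{-\eta/2})^b=O(n^{-\eta/2}).
\]
If $F_{i-1}=F$ and the step fails, then $Z(W_i\cup F)=Z_F$. By~\eqref{eq:planted} with $\xi=n^{-\eta/4}$ and Markov's inequality for $Z_F$, the step fails with probability $O(n^{-\eta/4})$. \qed

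\section{Lower Bound}\label{sec:lower}

As in the lower bound of~\cite{GKMP}, we look for local configurations that penalize the player for having to decide before she sees the future. Ours are defined by the order in which the edges of a path or cycle were created. By conditioning on the player's own randomness, we may assume that her strategy is deterministic. We write $t=dn^a$, so that
\begin{equation}\label{eq:density}
t\Big/\binom nr\le r^rd\,n^{-q}.
\end{equation}

Let $e_0,e_1,\ldots$ be the edges of an $\ell$-path or $\ell$-cycle, listed from left to right. Two of them intersect exactly when they are at most $w$ places apart. Write $f\prec e$ if $f$ was created before $e$. An edge is \textbf{left-supported} if one of the $w$ edges immediately to its left was created before it, and \textbf{right-supported} is defined symmetrically. An edge with neither property is a \textbf{seed}.

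\begin{claim}\label{claim:split}
An interval of edges that contains no seed consists of left-supported edges followed by right-supported edges. (Either part may be empty.)
\end{claim}

\begin{proof}
Let $e_i$ be the leftmost edge of the interval that is not left-supported. If an edge $e_j$ of the interval with $j\ge i$ were not right-supported, then the earliest of $e_i,\ldots,e_j$ would be a seed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(a)}

We may assume that $d=(c+o(1))\ln n$, where $c<1$ will be chosen at the end. Put
\[
L=\lceil(\ell+1)\log_2n\rceil,\qquad h=\lceil\ln L\rceil+w,\qquad \Delta=2hq+2s.
\]
Note that $L^{O(h)}=n^{o(1)}$. We work with the $\ell$-path on the \textbf{positions} $1,\ldots,Lq+\ell$ whose edges are $e_i=\{iq+1,\ldots,iq+s\}$, $0\le i<L$. A \textbf{pattern} consists of a linear order $\prec$ on these edges and an $r$-set $O(e)\subset e$ for each edge $e$. A \textbf{realization} of the pattern is an injection $\phi$ from the positions to $[n]$, together with rounds $t(e)\le t$ that increase along $\prec$, such that in round $t(e)$ the set $\phi(O(e))$ is offered and the edge $\phi(e)$ is created. We must show that a.a.s.\ no pattern is realized.

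For an edge $e$ and a set $S$ of positions, let
\[
\cP_e(S)=\{f\prec e:\ O(f)\cap S\ne\emptyset\},\qquad \rho_e(S)=|S|-q|\cP_e(S)|.
\]
Clearly $\rho_f(S)\ge\rho_e(S)$ if $f\prec e$. We call $e$ \textbf{costly} if there is a set $S$ of positions, all within distance $\Delta$ of $e$, such that
\begin{equation}\label{eq:costly}
S\cap O(e)=\emptyset\qquad\text{and}\qquad\rho_e(S)>\rho_e(S')\ \text{ for all }S'\subseteq S\setminus e.
\end{equation}
Informally, the earlier offers allow about $n^{\rho_e(S)}$ ways to fill $S$, and any completion of the offer at $e$ rules out almost all of them. Every seed $e$ is costly, as we may take $S=\{y\}$ with $y\in e\setminus O(e)$. The \textbf{cost} of a pattern is the largest size of a family of costly edges whose indices pairwise differ by more than $4\Delta$.

We first show that, away from costly edges, the order is close to monotone.

\begin{claim}\label{claim:monotone}
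Suppose that all edges in $I=\{e_{i-2h-w},\ldots,e_{i+2w}\}$ are left-supported and none is costly. Then at most $w$ of the edges $e_{i-2h},\ldots,e_{i-1}$ come after $e_i$ in the order $\prec$.
\end{claim}

\begin{proof}
Let $Q=\{(i-2h)q+1,\ldots,iq\}$. Only the $2h+w$ edges $e_{i-2h-w},\ldots,e_{i-1}$ can meet $Q$, so it suffices to prove that $\rho_{e_i}(Q)\le0$. Call a pair $(e,S)$ \textbf{bad} if $S\subseteq Q$, the edge $e\in I$ lies entirely to the right of $S$, and $\rho_e(S)>0$. Suppose that a bad pair exists, and choose one for which $x=\max S$ is as small as possible.

Let $g$ be the earliest of the $w$ leftmost edges that lie entirely to the right of $x$. Then $g$ and all edges meeting $g$ belong to $I$. As the edges of $I$ are left-supported, induction from left to right shows that $g$ is the earliest of \emph{all} edges of $I$ that lie entirely to the right of $x$. In particular, $\rho_g(S)\ge\rho_e(S)>0$. Replace $S$ by a subset that maximizes $\rho_g$. The pair $(g,S)$ is bad, so we still have $x\in S$.

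We claim that every edge $f\prec g$ containing $x$ belongs to $\cP_g(S)$. Otherwise $S\cap O(f)=\emptyset$. Since $f\in I$ is not costly, some $S'\subseteq S\setminus f$ then satisfies $\rho_f(S')\ge\rho_f(S)\ge\rho_g(S)>0$. The edge $f$ is an interval containing $\max S$, so it lies entirely to the right of $S'$. Thus $(f,S')$ is bad, contrary to the choice of $x$.

Now take $y\in g\setminus O(g)$. An edge $f\prec g$ containing $y$ cannot lie entirely to the right of $x$, so it contains $x$. Hence $\cP_g(S\cup\{y\})=\cP_g(S)$, and $\rho_g(S\cup\{y\})=\rho_g(S)+1$. Since $S$ maximizes $\rho_g$ among its subsets, the set $S\cup\{y\}$ shows that $g$ is costly. This is a contradiction.
\end{proof}

\begin{claim}\label{claim:count}
There is a constant $C_1$, depending only on $s$, such that for large $n$ and all $j\ge0$ the number of patterns of cost $j$ is at most $(C_1(j+1))^Ln^{(j+1)/12}$.
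\end{claim}

\begin{proof}
Take a family of $j$ costly edges as in the definition of cost, and discard all edges within $4\Delta$ places of them. At most $j+1$ intervals remain, and they contain no costly edge. Claim~\ref{claim:split} splits them into at most $2j+2$ intervals, each entirely left-supported or entirely right-supported. Discard $2h+2w$ edges at both ends of each of these, or the whole interval if it is too short. Cut the rest of each interval into blocks of $h$ edges, the last block possibly shorter, and discard the $w$ latest edges of each block. In total we discard at most $wL/h+O((j+1)h)$ edges. The intervals and their types, the discarded edges, and the ranks of these edges in $\prec$ can be specified in
\[
L^{2wL/h+O((j+1)h)}\le\e^{2wL}n^{(j+1)/12}
\]
ways.

Consider a left-supported interval. By Claim~\ref{claim:monotone}, each edge of a block is later than all surviving edges of the previous block. Since $h>w$, it is later than the surviving edges of all previous blocks. It is also later than all but at most $w$ of the edges to its left in its own block. So if we insert the surviving edges into the order from left to right, each has at most $w+1$ possible places. The same holds, by symmetry, in right-supported intervals.

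Finally, there are at most $(2j+2)^L$ ways to interleave the orders of the intervals, and at most $2^{sL}$ choices for the sets $O(e)$.
\end{proof}

To make use of costly edges, we need a bound on extension counts that depends only on the offers. Let $u=\lfloor\sqrt{\ln n}\rfloor$. A \textbf{template} consists of sets $T\subseteq U\subseteq[u]$, a list $O_1,\ldots,O_b$ of $r$-subsets of $U$ with $b\le u$, and an injection from $U\setminus T$ to $[n]$. An \textbf{extension} of the template is an injection $\phi:U\to[n]$ extending the given one, together with distinct rounds $t_1,\ldots,t_b\le t$ such that $\phi(O_i)$ is offered in round $t_i$. Let
\[
\rho^*=\max_{T'\subseteq T}\big(|T'|-q\,|\{i:O_i\cap T'\ne\emptyset\}|\big),
\]
and let $\mathcal E$ be the event that every template has at most $n^{\rho^*+1/2}$ extensions. The next claim is proved by the moment method of~\cite{JOR}.

\begin{claim}\label{claim:extensions}
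A.a.s.\ $\mathcal E$ holds.
\end{claim}

\begin{proof}
Let $N$ count the extensions of a fixed template, and let $\kappa=\lceil\ln n\rceil$. Condition on fewer than $\kappa$ given potential extensions being present. This fixes the offers in at most $\kappa u$ rounds, and leaves the other offers independent and uniform.

Classify a further potential extension by the set $T'\subseteq T$ of elements sent to vertices not used by the given ones. There are at most $n^{|T'|}(\kappa u)^u$ choices for its injection. A set $O_i$ that meets $T'$ cannot use a fixed round, so by~\eqref{eq:density} the sum over $t_i$ contributes a factor of at most $r^rdn^{-q}$. Any other $O_i$ contributes at most $\kappa u+1$. The conditional expectation of $N$ is therefore at most
\[
\big(2\kappa u(\kappa u+1)r^rd\big)^un^{\rho^*}=n^{\rho^*+o(1)}.
\]
Hence $\ex N^\kappa\le n^{(\rho^*+o(1))\kappa}$, and $\pr(N>n^{\rho^*+1/2})\le n^{-\kappa/3}$. There are at most $n^{2u}$ templates, so a union bound finishes the proof.
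\end{proof}

\begin{claim}\label{claim:probability}
For large $n$, the probability that $\mathcal E$ holds and a given pattern of cost $j$ is realized is at most $n^{\ell-5j/12}(r^rd)^L/L!$.
\end{claim}

\begin{proof}
Let $g_1,\ldots,g_j$ be costly edges as in the definition of cost, let $S_i$ be a set satisfying~\eqref{eq:costly} for $g_i$, and put $\cP_i=\cP_{g_i}(S_i)$. Because of the spacing, no edge meets two of the sets $S_i\cup g_i$. Call an edge \textbf{ordinary} if it lies in no $\cP_i$, and let $L'=L-\sum_i|\cP_i|$ be the number of ordinary edges. Each $g_i$ is ordinary, and $L-L'=O(jh)$.

Fix the values of $\phi$ outside $\bigcup_iS_i$, and the rounds $t(e)$ of the ordinary edges. There are at most $n^{Lq+\ell-\sum|S_i|}\,t^{L'}/L'!$ ways to do so. A \textbf{partial realization at time $t'$} specifies, for each $i$ with $t(g_i)\le t'$, the values of $\phi$ on $S_i$ and distinct rounds before $t(g_i)$ for the edges of $\cP_i$. We require that $\phi$ be injective where it is defined, that the correct offer be made for every edge that has been given a round up to $t'$, and that $\phi(g_i)$ be created in round $t(g_i)$ whenever $t(g_i)\le t'$. Let $Y_{t'}$ be the number of partial realizations, except that we put $Y_{t'}=0$ if the first $t'$ offers already violate $\mathcal E$. Then $Y_0\le1$, and $Y_{t'}$ can increase only in the rounds $t(g_i)$.

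Let $e$ be ordinary. If $O(e)$ meets $S_i$, then $g_i\prec e$. So each partial realization at time $t(e)-1$ prescribes the offer in round $t(e)$, and this offer is made with probability $1/\binom nr$.

If $e=g_i$, a partial realization that receives its offer must also be extended to $S_i$ and $\cP_i$. The edge created by the player determines $\phi$ on $S_i\cap g_i$ up to at most $s!$ possibilities. What remains is an extension of a template with $T=S_i\setminus g_i$ and the sets $O(f)$, $f\in\cP_i$. This template has size $O(h)\le u$, and $\rho^*\le\rho_{g_i}(S_i)-1$ by~\eqref{eq:costly}. Therefore
\[
\ex Y_t\le\binom nr^{-L'}\prod_{i=1}^j s!\,n^{|S_i|-q|\cP_i|-1/2}.
\]
Summing over the data that we fixed and using~\eqref{eq:density}, we bound the probability in the claim by $(s!)^jn^{\ell-j/2}(r^rd)^{L'}/L'!$. This suffices, since $d\ge1$ and $L!/L'!\le L^{O(jh)}$.
\end{proof}

We now combine the last three claims. Let $C_2=r^rC_1$ and $c=1/(12C_2)$. Using $x^L/L!\le2^{-L}\e^{2x}$, we see that some pattern is realized with probability at most
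\begin{align*}
o(1)+n^{\ell+1/2}\sum_{j\ge0}n^{-(j+1)/3}\frac{(C_2d(j+1))^L}{L!}
&\le o(1)+n^{\ell+1/2}\,2^{-L}\sum_{j\ge0}\big(n^{-1/3}\e^{2C_2d}\big)^{j+1}\\
&=o(1).
\end{align*}
This proves part~(a). \qed

\subsection{Proof of Theorem~\ref{thm:lower}(b)}

We may assume that $t\ge n/q$ and, after increasing $t$ if necessary, that $\ell\ln n\le d=o(n^\delta)$. We show that a Hamilton $\ell$-cycle has many seeds, and that each seed forces a rare configuration.

\begin{claim}\label{claim:seeds}
A.a.s.\ every Hamilton $\ell$-cycle in $H_t$ has $\Omega(n/d^w)$ seeds.
\end{claim}

\begin{proof}
Consider $\ell$-paths with $wK$ edges, some $K$ of which were created in order from left to right. By~\eqref{eq:density}, their expected number is at most $n^\ell(C_3d)^{wK}/K!$ for some constant $C_3\ge1$. For $K=\lceil\e(2C_3d)^w\rceil$, this is at most $n^\ell2^{-wK}=o(1)$.

Suppose that there is no such path. If $2wK$ consecutive edges of a cycle contained no seed, then by Claim~\ref{claim:split} and symmetry we could assume that $wK$ consecutive edges are left-supported. Starting at the rightmost one and repeatedly moving to an earlier edge at most $w$ places to the left, we would find a path of the excluded kind. So there are at least $\lfloor n/(2qwK)\rfloor$ seeds. There is also at least one seed, namely the earliest edge of the cycle.
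\end{proof}

A \textbf{bridge} is an $\ell$-path with between $w+2$ and $2w+1$ edges whose two end edges were both created before all its other edges. The end edges of a bridge are disjoint.

\begin{claim}\label{claim:bridges}
A Hamilton $\ell$-cycle contains at least as many bridges as seeds.
\end{claim}

\begin{proof}
Consider the edges strictly between a seed and the next seed around the cycle (the same one, if there is only one). There are at least $w$ of them. Among all runs of $w$ consecutive edges there, choose one whose earliest edge $g$ is as late as possible. The runs next to the two seeds show that both seeds are earlier than $g$.

Walk from $g$ in each direction until reaching an edge earlier than $g$. On each side we pass at most $w-1$ edges before stopping, by the choice of $g$. The edges strictly between the two stopping points include the chosen run, so there are between $w$ and $2w-1$ of them. We have found a bridge whose interior lies between the two seeds.
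\end{proof}

Let us count bridges with $m$ edges. There are $O(t^2)$ ways to choose the rounds of the end edges and to order their vertices, and at most $n^{(m-1)q-s}$ choices for the other vertices. Each interior edge needs an offer in a later round. By~\eqref{eq:density}, the expected number of these bridges is
\[
O\big(t^2n^{(m-1)q-s}(dn^{-q})^{m-2}\big)=O(d^mn^{2a-\ell})=O(d^{2w+1}n^{\ell-2z}).
\]
This is $o(n/d^w)$, because $d^{3w+1}=o(n^{2z+1-\ell})$. Part~(b) now follows from Markov's inequality and Claims~\ref{claim:seeds} and~\ref{claim:bridges}. \qed

\section{Long Tight Cycles in the 3-Uniform Process}\label{sec:three}

Throughout this section, $r=2$, $s=3$ and $\ell=2$.

\subsection{Proof of Theorem~\ref{thm:three}(a)}

Since some vertices may now be left over, we can cover first and merge afterwards, as in~\cite{GKMP}. Let $\eps$ be small, $m=\lfloor n^{1/4}\rfloor$ and $k=\lfloor n/m\rfloor$. The strategy has three phases.

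In the first phase, we start with $k$ disjoint ordered pairs, viewed as paths without edges. If the offer consists of an unused vertex and the last vertex of a path with fewer than $m$ vertices, we extend that path. We stop when at least $(1-\eps)n$ vertices are used. Until then, at least $\eps k/2$ paths can be extended.

In the second phase, we give each path $P$ disjoint sets $X_P$ and $Y_P$ of $\lfloor\eps m/3\rfloor$ previously unused vertices. Each $x\in X_P$ is to form an edge with the last two vertices of $P$, and each $y\in Y_P$ with the first two. We add $x$ to $X_P$ when it is offered with the last vertex of $P$, and stop when all but at most $\eps k$ of the sets $X_P$ are full. We then do the same for the sets $Y_P$, and discard the at most $2\eps k$ paths that lack a full set. The set $U$ of unused vertices still has size at least $\eps n/4$. In the first two phases, each round succeeds with probability $\Omega(k/n)$, and at most $n$ successes are needed. So they a.a.s.\ take $O(n^2/k)=O(n^{5/4})$ rounds.

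The third phase consists of two batches, each with a Poisson number of rounds, in each of which every pair is offered independently with probability $p=Cn^{-3/4}$. Here $C$ is a large constant, and the phase a.a.s.\ takes $O(n^{5/4})$ rounds. In the first batch, we complete an offer $\{x,u\}$ with $x\in X_P$ and $u\in U$ by the last vertex of $P$. We complete an offer $\{y,u\}$ with $y\in Y_{P'}$ and $u\in U$ by the first vertex of $P'$. In the second batch, we complete an offer $\{x,y\}$ with $x\in X_P$ and $y\in Y_{P'}$ by a vertex $u\in U$ for which both $\{x,u\}$ and $\{y,u\}$ were offered in the first batch, if one exists. Call any triple $(x,u,y)$ for which these three offers were made a \textbf{link} from $P$ to $P'$.

Fix two disjoint families of $j=\lceil\eps k\rceil$ paths. The expected number of links from the first to the second is $\Omega(n^3p^3)=\Omega(C^3k)$, with a constant independent of $C$. The expected number of pairs of links that share an offered pair is $O(n^4p^5)=o(k)$. By Janson's inequality~\cite{JLR}, there is no link with probability at most $5^{-k}$ if $C$ is large. Hence a.a.s.\ there is a link for each of the at most $4^k$ choices of the families.

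The expected number of pairs of links that share a vertex is $O(n^5p^6+n^4p^5)=o(k)$. Discard the paths joined by such links; a.a.s.\ at least $(1-3\eps)k$ paths remain. The links between the remaining paths are disjoint, and each of them makes $P,x,u,y,P'$ a tight path.

We finish with the depth-first search argument of~\cite{BKS}, applied to the digraph of links on the remaining paths. At some moment of the search, the numbers of finished and unvisited paths are equal. No link leads from the former to the latter, so both numbers are less than $j$. The stack is then a directed path missing fewer than $2j$ of the paths. A link from its last $j$ members to its first $j$ closes a directed cycle through at least $(1-8\eps)k$ paths. Each path has at most $m$ vertices, so we get a tight cycle on at least $(1-9\eps)n$ vertices. As $\eps$ is arbitrary, part~(a) follows. \qed

\subsection{Proof of Theorem~\ref{thm:three}(b)}

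Write $t=dn$, where we may assume that $\ln n\le d=o(n^{1/4})$. By Chernoff's bound, a.a.s.\ no vertex is offered more than $12d$ times. The expected number of tight paths with $K$ edges created in order from left to right is at most $n^2(O(d))^K/K!$. So a.a.s.\ all such paths have $O(d)$ edges.

Call a round a \textbf{repeat} if the offered pair already lies in an edge. Call it \textbf{lucky} if the offered pair can be written as $\{x,y\}$ so that, for some vertex $u$, an earlier edge contains $\{u,y\}$, and an earlier edge \emph{in which $u$ was offered} contains $\{x,u\}$. The expected number of repeats is at most $3t^2/\binom n2=O(d^2)$. As long as no vertex has been offered more than $12d$ times, at most $\sum_u24d\cdot2\deg(u)=O(dt)$ pairs make a round lucky. So the expected number of lucky rounds during that time is $O(d^3)$.

Now consider a tight path with edges $e_i=\{v_{i-1},v_i,v_{i+1}\}$. Call $e_i$ a \textbf{peak} if it was created after both $e_{i-1}$ and $e_{i+1}$. Unless its round is a repeat, the offer at a peak $e_i$ is $\{v_{i-1},v_{i+1}\}$. Let $e_i$ and $e_j$ be consecutive peaks, and suppose that none of $e_i,\ldots,e_j$ was created in a repeat. We claim that one of the two peaks was created in a lucky round. It suffices to show that $v_i$ was offered in $e_{i+1}$ or $v_j$ was offered in $e_{j-1}$.

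If $j=i+2$, this holds because only one vertex of $e_{i+1}$ was chosen. If $j>i+2$, then by symmetry we may assume that $e_{j-2}\prec e_{j-1}$. The offer at $e_{j-1}$ is then not $\{v_{j-2},v_{j-1}\}$, so it contains $v_j$.

It follows that if $N$ rounds are repeats or lucky, then every tight path has at most $2N+1$ peaks. Hence a.a.s.\ every tight path has $O(d(N+1))$ edges. Since $d^4=o(n)$, Markov's inequality shows that this is a.a.s.\ $o(n)$. \qed

\end{document}
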